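\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qandq}{\quad\text{and}\quad}

\title{A short proof of the inversion formula for the attenuated geodesic X-ray transform on simple surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Monard's reconstruction formula for the attenuated geodesic X-ray transform on simple surfaces, including explicit expressions for all of its ingredients. The proof rests on one solution operator for the transport equation, adapted to the boundary. This operator yields both a Cauchy formula and the required holomorphic solutions, so that neither the Pestov--Uhlmann inversion formulas nor right-inverses of backprojection operators are needed. The formula for vector fields follows in a few lines. A finite-dimensional correction removes the invertibility assumption of the original result.
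\end{abstract}

\section{Introduction}

Let $(M,g)$ be a simple surface, that is, a compact non-trapping Riemannian surface with strictly convex boundary and no conjugate points. Write $SM$ for its unit circle bundle, $\varphi_t$ for the geodesic flow, $X$ for its generator and $\tau(x,\xi)$ for the exit time. With $\nu$ the inner unit normal, set $\mu=g(\nu,\xi)$ on $\partial SM$ and $\partial_\pm SM=\{\pm\mu>0\}$. Given $a\in C^\infty(M)$, the attenuated X-ray transform of $F\in C^\infty(SM)$ is $I_aF=u|_{\partial_+SM}$, where
\begin{equation}\label{eq:transport}
Xu+au=-F\quad (SM),\qquad u|_{\partial_-SM}=0 .
\end{equation}
When $a=0$ we write $u=u^F$ and $I=I_0$. The problem is to recover $F$ from $I_aF$ when $F$ is a function or a vector field on $M$.

In the plane, this was solved by Arbuzov, Bukhgeim and Kazantsev \cite{ABK} and by Novikov \cite{No}, and a fan-beam formula on the disk was found by Kazantsev and Bukhgeim \cite{KB}. On simple surfaces, Salo and Uhlmann \cite{SaU} proved injectivity and gave a reconstruction procedure based on holomorphic integrating factors. Monard \cite[Theorem 3.1]{Mo} then obtained the closed formula \eqref{eq:main} below. He assumes that $\Id+W^2$ is invertible, where $W$ is the smoothing operator of Pestov and Uhlmann \cite{PU04}. This holds near constant curvature \cite{Kr} and is conjectured in \cite{MP} to hold always. Related formulas on all simple surfaces were derived in \cite{AMU} from surjectivity theorems proved with pseudodifferential operators, and were made fully explicit on the Euclidean disk in \cite{Mo2}.

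The proof in \cite{Mo} first derives two Fredholm inversion formulas for the unattenuated transform and splits the data space by symmetry. It then turns these formulas into right-inverses of two backprojection operators, from which it builds holomorphic solutions. We replace this whole chain by a single integration by parts (Lemma \ref{lem:K}). The unattenuated inversion becomes the fundamental theorem of calculus followed by an average over the fibers, and in the plane it contains Cauchy's integral formula. The holomorphic solutions come from one commutator. Both steps invert the same operator, built from the factor $\Id+iW$ of $\Id+W^2$.

Several ideas are taken from earlier work. Our integrating factor is that of \cite[Corollary 4.3]{SaU}. The decomposition of a transport solution into a holomorphic part and a part that is constant along geodesics, and the final passage to imaginary parts, are from \cite{KB,Mo}. In the plane, recovering the negative Fourier modes by a Cauchy-type formula is the method of \cite{ABK}. Our contribution is Lemma \ref{lem:K} and the shortcut it provides. The iterative scheme and the numerics of \cite[Sections 4--5]{Mo} are not discussed.

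\paragraph{Outline.} Section \ref{sec:prelim} contains the lemma and its two consequences. Section \ref{sec:inversion} proves the formulas for functions and for vector fields. Section \ref{sec:general}, which is not needed for these results, removes the assumption on $W$.

\section{Notation, preliminaries and the unattenuated equation}\label{sec:prelim}

\subsection{Fourier analysis on the unit circle bundle}

Functions on $SM$ are taken to be locally square integrable over the interior of $M$, and derivatives are distributional there. If $Xz\in L^2(SM)$, then $z$ is absolutely continuous along almost every geodesic, which defines $z|_{\partial SM}$. On $H^1(SM)$ this is the usual trace.

Write $z=\sum_k z_k$ for the Fourier series in the fibers, so that $z_0$ is the fiberwise average. With $V$ the vertical vector field and $X_\perp=[X,V]$, the operators $\eta_\pm=\frac12(X\pm iX_\perp)$ send mode $k$ to mode $k\pm1$ \cite{GK}. We call $z$ \emph{holomorphic} if $z_k=0$ for $k<0$. If $w$ is smooth and holomorphic, then so is $e^{\pm w}$, and multiplication by it preserves the class of functions with modes $k\ge m$. The Hilbert transform $Hz=-i\sum_k\operatorname{sign}(k)z_k$ is a convolution in the fibers. It therefore preserves $C^\infty(SM)$ and $H^1(SM)$, and commutes with the trace on the latter.

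We group functions on $M$ into pairs $p=(p_1,p_2)\in\Pp:=L^2(M)\times H^1(M)$, and set
\[
Jp:=p_1+X_\perp p_2,\qquad \Lambda z:=\big((X_\perp z)_0,\ z_0\big).
\]
Comparing modes gives the following identities, the first of which is the commutator formula of \cite{PU05}:
\begin{equation}\label{eq:comm}
HX-XH=J\Lambda,\qquad HJp=-Xp_2 .
\end{equation}

For smooth $F$, the solution of \eqref{eq:transport} belongs to $H^1(SM)$. Indeed, it is a smooth function of $(x,\xi,\tau(x,\xi))$, and the implicit function theorem gives $|d\tau|\le C/|\mu|$, with $\mu$ evaluated at the exit point. This bound is square integrable by Santal\'o's formula, because strict convexity bounds the length of each geodesic by $C|\mu|$ \cite[Section 4.1]{Sh}.

\subsection{A solution operator adapted to the boundary}

Let $\psi_{\rm in}(x,\xi)$ and $\psi_{\rm out}(x,\xi)$ be the points where the orbit of $(x,\xi)$ enters and leaves $SM$. For $h$ on $\partial_+SM$, put $h_\psi=h\circ\psi_{\rm in}$. For $\vartheta$ on $\partial SM$, put $A_-^\star\vartheta=(\vartheta-\vartheta\circ\psi_{\rm out})|_{\partial_+SM}$. Define
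\[
GF:=\frac12\bigg(\int_0^{\tau(x,\xi)}-\int_{-\tau(x,-\xi)}^0\bigg)F(\varphi_t(x,\xi))\,dt,
\qquad
E\vartheta:=\frac12\big(\vartheta\circ\psi_{\rm in}+\vartheta\circ\psi_{\rm out}\big).
\]
The operator $G$ reverses parity in $\xi$, and $E$ preserves it. On each geodesic $G$ has kernel $\frac12\operatorname{sign}(t-s)$, so it is bounded and skew-symmetric on $L^2(SM)$ by Santal\'o's formula. The fundamental theorem of calculus gives
\begin{equation}\label{eq:ftc}
XGF=-F,\qquad XE\vartheta=0,\qquad z=E(z|_{\partial SM})-GXz\quad\text{for } z\in H^1(SM).
\end{equation}

For $f\in C^\infty(M)$, the function $Gf$ is the odd part of $u^f$. We use two standard regularity facts about it.
\begin{itemize}
\item $Gf$ is smooth on $SM$ \cite[Lemma 2.3]{SaU}.
\item The real operator $Wf:=(X_\perp u^f)_0=(X_\perp Gf)_0$ has a smooth kernel, so that $W$ and its $L^2$-adjoint $W^\star$ map $L^2(M)$ into $C^\infty(M)$ (\cite{PU04}, see also \cite[Proposition 3.1]{SaU}).
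\end{itemize}
By density, $Wf=(X_\perp Gf)_0$ for all $f\in L^2(M)$. Set
\[
Tp:=(p_1+iWp_1,\ p_2+iW^\star p_2).
\]
If $\Id+W^2=(\Id+iW)(\Id-iW)$ is invertible on $L^2(M)$, then so are both factors and their adjoints, and hence so is $T$. Since $T-\Id$ is smoothing, $T^{-1}$ then preserves both $\Pp$ and the space of smooth pairs.

Let $r$ be the distance to $\partial M$. On $\partial SM$ we have $\mu=Xr$, and we put $\mu_\perp=X_\perp r$ and $\sigma=\mu_\perp/\mu$. The function $\sigma$ is even in $\xi$, and it is bounded at the endpoints of the geodesics meeting any compact subset of the interior. We may thus define
\[
Kp:=GJp-E(\sigma p_2),\qquad p\in\Pp .
\]

\begin{lemma}\label{lem:K}
For every $p\in\Pp$, we have $XKp=-Jp$ and $p+i\Lambda Kp=Tp$.
\end{lemma}

\begin{proof}
The first identity follows from \eqref{eq:ftc}. The odd part of $Kp$ is $Gp_1$, so $(X_\perp Kp)_0=Wp_1$. It remains to show that $(Kp)_0=W^\star p_2$. Let $\beta$ be smooth and compactly supported in the interior of $M$. By skew-symmetry of $G$ and the divergence theorem,
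\[
\int_{SM}\beta\,GX_\perp p_2=-\int_{SM}(G\beta)\,X_\perp p_2
=2\pi\int_M p_2\,W\beta+\int_{\partial SM}\sigma p_2\,(G\beta)\,\mu .
\]
At either endpoint of a geodesic $\gamma$ we have $(G\beta)\mu=\frac12|\mu|\int_\gamma\beta$. By Santal\'o's formula, the last term is therefore $\int_{SM}\beta\,E(\sigma p_2)$. Hence $\int_M\beta\,(Kp)_0=\int_M p_2\,W\beta$, as claimed.
\end{proof}

\subsection{A Cauchy formula}

\begin{proposition}\label{prop:cauchy}
Let $v\in H^1(SM)$ be such that $Xv$ is holomorphic. Put $y=(\Id-iH)v$, $D=y|_{\partial SM}$ and $p=(-2\eta_+v_{-1},\,-iv_0)\in\Pp$. Then
\begin{equation}\label{eq:cauchy}
Xy=-Jp\qandq Tp=-i\Lambda E(D-i\sigma D_0).
\end{equation}
\end{proposition}

\begin{proof}
We have $y=v_0+2\sum_{k<0}v_k$. Since $Xv$ has no negative modes, $Xy$ has only the modes $-1,0,1$, and these are $-\eta_-v_0$, $2\eta_+v_{-1}$ and $\eta_+v_0$. Thus $Xy=-Jp$. Also $\Lambda y=(-2i\eta_+v_{-1},v_0)=ip$. As $p_2=-iD_0$ on $\partial M$, \eqref{eq:ftc} gives
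\[
y=ED+GJp=E(D-i\sigma D_0)+Kp .
\]
Apply $-i\Lambda$ and use Lemma \ref{lem:K}.
\end{proof}

\begin{remark}
Let $M\subset\Cm$ be Euclidean, so that $W=0$, and let $v=v(x)$ be complex-analytic. If $\zeta(\theta)$ is the exit point of the ray from $x$ with angle $\theta$, then $(1-i\sigma)\,d\theta=d\zeta/(i(\zeta-x))$. The second component of the formula for $Tp$ is then Cauchy's integral formula.
\end{remark}

\subsection{Holomorphic solutions}

\begin{proposition}\label{prop:holo}
Suppose that $\Id+W^2$ is invertible. For $p\in\Pp$, put $q=T^{-1}p$ and
\[
Sp:=(\Id+iH)Kq-iq_2 .
\]
Then $Sp$ is holomorphic, $XSp=-Jp$ and $(Sp)_0=-ip_2$. If $a\in C^\infty(M)$, then $S(a,0)$ is smooth and odd.
\end{proposition}

\begin{proof}
For any $z$ with $Xz=-Jq$, the function $\hat z=(\Id+iH)z-iq_2$ is holomorphic, and by \eqref{eq:comm},
\begin{equation}\label{eq:hat}
X\hat z=-(\Id+iH)Jq-iJ\Lambda z-iXq_2=-J(q+i\Lambda z),\qquad \hat z_0=-i(q+i\Lambda z)_2 .
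\end{equation}
For $z=Kq$, Lemma \ref{lem:K} gives $q+i\Lambda z=p$. If $p=(a,0)$, then $q_2=0$ and $q_1$ is smooth, so $Kq=Gq_1$ is smooth and odd.
\end{proof}

\section{Inversion of the attenuated transform}\label{sec:inversion}

\subsection{Functions}

\begin{theorem}[{\cite[Theorem 3.1]{Mo}}]\label{thm:main}
Let $(M,g)$ be a simple surface on which $\Id+W^2$ is invertible, and let $a,f\in C^\infty(M,\Rm)$. Define successively:
\begin{enumerate}
\item $w$, any smooth odd holomorphic solution of $Xw=-a$, for instance $w=S(a,0)$;
\item $D=(\Id-iH)d$, where $d=e^{-w}I_af$ on $\partial_+SM$ and $d=0$ on $\partial_-SM$;
\item $p=-iT^{-1}\Lambda E(D-i\sigma D_0)$;
\item $w'$, any holomorphic solution of $Xw'=-Jp$ with $w'_0=-ip_2$, for instance $w'=Sp$.
\end{enumerate}
Then $p\in\Pp$ and $IJp=A_-^\star D$, and $f$ is determined by $I_af$ through
\begin{equation}\label{eq:main}
f=2i\,\eta_-\big(\im(e^wh'_\psi)\big)_1,\qquad h':=\tfrac12(D-w')|_{\partial_+SM}.
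\end{equation}
\end{theorem}

\begin{proof}
Let $u$ solve \eqref{eq:transport} with $F=f$. The function $v=e^{-w}u\in H^1(SM)$ has trace $d$, and $Xv=-e^{-w}f$ is holomorphic. By Proposition \ref{prop:cauchy}, the pair $p$ of the statement is $(-2\eta_+v_{-1},-iv_0)\in\Pp$, and $y=(\Id-iH)v$ solves $Xy=-Jp$ with trace $D$. Integrating along geodesics gives $IJp=A_-^\star D$.

Since $X(y-w')=0$, we have $\frac12(y-w')=h'_\psi$. Hence
\[
v-h'_\psi=\tfrac12\big((\Id+iH)v+w'\big),
\]
which is holomorphic with average $\frac12(v_0-ip_2)=0$. It follows that
\[
u^\star:=e^w(v-h'_\psi)=u-e^wh'_\psi
\]
has only modes $k\ge1$, and it solves $(X+a)u^\star=-f$. The zeroth mode of this equation is $f=-\eta_-u_1^\star$. Finally, $u$ is real and $u^\star_{-1}=0$, so
\begin{equation}\label{eq:im}
u_1^\star=2i(\im u^\star)_1=-2i\big(\im(e^wh'_\psi)\big)_1 .
\end{equation}
This proves \eqref{eq:main}.
\end{proof}

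By ellipticity of $\eta_-$, the function \eqref{eq:im} is smooth over the interior of $M$, so \eqref{eq:main} holds there pointwise.

\begin{remark}
We compare the notation with that of \cite{Mo}. Our $D$ is the one used in the proof and in the algorithm given there. The integrand $Jp$ is denoted there by $I_{0,\perp}^{-1}(A_-^\star D)$, so step 3 is a closed formula for this inverse. The normalization $w'_0=-ip_2$, with $p_2=-iv_0$, is the one built into \cite[Proposition 2.8]{Mo} and used in the proof there.

In general $p_2$ does not vanish on $\partial M$, and the Pestov--Uhlmann formula for $I(X_\perp p_2)$ fails for such functions \cite[Section 2]{MP}. The term containing $\sigma$ takes care of these boundary values.
\end{remark}

\subsection{Vector fields}

The notation $I_{0,\perp}^{-1}(IJp):=Jp$ is unambiguous because of the classical injectivity of $I$ on functions and solenoidal one-forms on simple surfaces:
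\begin{equation}\label{eq:inj}
p\in\Pp,\quad IJp=0\qquad\Longrightarrow\qquad Jp=0 .
\end{equation}
This is due to \cite{Mu,AR} for smooth integrands; see \cite{StU} for $L^2$ integrands. We did not use it to prove Theorem \ref{thm:main}. The next statement involves $I_{0,\perp}^{-1}$, as it does in \cite{Mo}. The closed formula of step 3 does not apply to it.

\begin{theorem}[{\cite[Theorem 3.3]{Mo}}]\label{thm:doppler}
Let $(M,g)$, $a$ and $w$ be as in Theorem \ref{thm:main}, and let $\V=\frac12(F_1+F_{-1})$ be a smooth real vector field. Define $D$ as in step 2 from the data $I_a\V$. Then $A_-^\star D=IJp$ for some $p\in\Pp$. Let $w'$ be any holomorphic solution of $Xw'=-I_{0,\perp}^{-1}(A_-^\star D)$, for instance $Sp$, and let $h'=\frac12(D-w')|_{\partial_+SM}$. At interior points where $a\neq0$,
\[
F_{-1}=-4i\,\eta_-\Big(\frac1a\,\eta_-\big(\im(e^wh'_\psi)\big)_1\Big).
\]
\end{theorem}

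\begin{proof}
Define $u,v,y$ as before, with $F=\V$. Now $Xv$ has modes $k\ge-1$, so $Xy$ still has only the modes $-1,0,1$. Since $M$ is a disk, the Hodge decomposition gives $Xy=X\rho-Jp$ with $\rho\in H^1_0(M)$ and $p\in\Pp$. Thus $IJp=A_-^\star D$ and $h'_\psi=\frac12(y-\rho-w')$. Consequently $v-h'_\psi=\frac12((\Id+iH)v+\rho+w')$ is holomorphic, and so is $u^\star=u-e^wh'_\psi$. The modes $-1$ and $0$ of $(X+a)u^\star=-\V$ are
\[
\eta_-u_0^\star=-\tfrac12F_{-1}\qandq \eta_-u_1^\star+au_0^\star=0 .
\]
Eliminate $u_0^\star$ and use \eqref{eq:im}.
\end{proof}

\section{Removing the assumption on $W$}\label{sec:general}

The assumption served only to construct $w$, $p$ and $w'$. Without it, each construction needs a finite-dimensional correction, which \eqref{eq:inj} for smooth pairs provides.

\begin{proposition}
On every simple surface, a function $w$ as in step 1 exists, and for every $p\in\Pp$ a function $w'$ as in step 4 exists. If step 3 is replaced by the system
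\begin{equation}\label{eq:system}
Tp=-i\Lambda E(D-i\sigma D_0),\qquad IJp=A_-^\star D,\qquad p_2|_{\partial M}=-iD_0,
\end{equation}
which has exactly one solution in $\Pp$, then the formulas of Theorems \ref{thm:main} and \ref{thm:doppler} remain valid.
\end{proposition}

\begin{proof}
The range of $T$ in $L^2(M)^2$ is closed, and its orthogonal complement is a finite-dimensional space of smooth pairs. We claim that this range and the pairs $\Lambda h_\psi$, with $h\in C_c^\infty(\partial_+SM)$, together span $L^2(M)^2$. Otherwise some smooth pair $n\ne0$ is orthogonal to every $\Lambda h_\psi$, and we may take it real. The divergence theorem and Santal\'o's formula give, for all $h$,
\[
0=\int_{SM}(n_1X_\perp h_\psi+n_2h_\psi)=\int_{\partial_+SM}h\,\big[I(n_2-X_\perp n_1)-A_-^\star(\sigma n_1)\big]\,\mu .
\]
So $A_-^\star(\sigma n_1)=I(n_2-X_\perp n_1)$ is bounded. As a geodesic shrinks to a point $x\in\partial M$, the values of $\sigma$ at its two ends tend to infinity with opposite signs. This forces $n_1(x)=0$. Hence $I(n_2-X_\perp n_1)=0$ and $n_1|_{\partial M}=0$, and \eqref{eq:inj} gives $n=0$. The claim follows.

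Every $p\in\Pp$ can thus be written as $p=Tq+i\Lambda h_\psi$ with $h_\psi$ smooth. Then $q-p$ is smooth. Formula \eqref{eq:hat} with $z=Kq+h_\psi$ gives $w'=\hat z$. For $p=(a,0)$, the odd part of $z$ is smooth, and the odd part of $\hat z$ serves as $w$.

Proposition \ref{prop:cauchy} holds on every simple surface and supplies a solution of \eqref{eq:system}. Two solutions differ by an element of $\ker T$, which is smooth, and hence zero by \eqref{eq:inj} and the boundary condition. The proofs in Section \ref{sec:inversion} now apply unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} Yu.~E. Anikonov and V.~G. Romanov, \emph{On uniqueness of determination of a form of first degree by its integrals along geodesics}, J. Inverse Ill-Posed Probl. 5 (1997), 487--490.

\bibitem{ABK} E.~V. Arbuzov, A.~L. Bukhgeim and S.~G. Kazantsev, \emph{Two-dimensional tomography problems and the theory of $A$-analytic functions}, Siberian Adv. Math. 8 (1998), 1--20.

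\bibitem{AMU} Y.~M. Assylbekov, F.~Monard and G.~Uhlmann, \emph{Inversion formulas and range characterizations for the attenuated geodesic ray transform}, J. Math. Pures Appl. 111 (2018), 161--190.

\bibitem{GK} V.~Guillemin and D.~Kazhdan, \emph{Some inverse spectral results for negatively curved 2-manifolds}, Topology 19 (1980), 301--312.

\bibitem{KB} S.~G. Kazantsev and A.~A. Bukhgeim, \emph{Inversion of the scalar and vector attenuated X-ray transforms in a unit disc}, J. Inverse Ill-Posed Probl. 15 (2007), 735--765.

\bibitem{Kr} V.~P. Krishnan, \emph{On the inversion formulas of Pestov and Uhlmann for the geodesic ray transform}, J. Inverse Ill-Posed Probl. 18 (2010), 401--408.

\bibitem{Mo} F.~Monard, \emph{Inversion of the attenuated geodesic X-ray transform over functions and vector fields on simple surfaces}, arXiv:1503.07190.

\bibitem{Mo2} F.~Monard, \emph{Efficient tensor tomography in fan-beam coordinates. II: Attenuated transforms}, arXiv:1704.08294.

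\bibitem{MP} F.~Monard and G.~P. Paternain, \emph{The geodesic X-ray transform with a $GL(n,\Cm)$-connection}, arXiv:1610.09571.

\bibitem{Mu} R.~G. Mukhometov, \emph{The reconstruction problem of a two-dimensional Riemannian metric, and integral geometry}, Dokl. Akad. Nauk SSSR 232 (1977), 32--35.

\bibitem{No} R.~G. Novikov, \emph{An inversion formula for the attenuated X-ray transformation}, Ark. Mat. 40 (2002), 145--167.

\bibitem{PU04} L.~Pestov and G.~Uhlmann, \emph{On characterization of the range and inversion formulas for the geodesic X-ray transform}, Int. Math. Res. Not. 2004, no.~80, 4331--4347.

\bibitem{PU05} L.~Pestov and G.~Uhlmann, \emph{Two dimensional compact simple Riemannian manifolds are boundary distance rigid}, Ann. of Math. 161 (2005), 1093--1110.

\bibitem{SaU} M.~Salo and G.~Uhlmann, \emph{The attenuated ray transform on simple surfaces}, J. Differential Geom. 88 (2011), 161--187; arXiv:1004.2323.

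\bibitem{Sh} V.~A. Sharafutdinov, \emph{Integral Geometry of Tensor Fields}, VSP, Utrecht, 1994.

\bibitem{StU} P.~Stefanov and G.~Uhlmann, \emph{Stability estimates for the X-ray transform of tensor fields and boundary rigidity}, Duke Math. J. 123 (2004), 445--467.

\end{thebibliography}

\end{document}
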